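\documentclass[12pt]{article}
\usepackage{amsfonts, amssymb, amsmath}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\newcommand{\capa}{\mathop{\rm cap}\nolimits}
\newcommand{\conv}{\mathop{\rm conv}\nolimits}
\newcommand{\dd}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\medskip\par\noindent{\bf Proof.}\ }{\hfill$\Box$\par\medskip}

\title{Sharp estimates for the perimeter of the convex hull of a continuum of given capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $K$ be a plane continuum of logarithmic capacity $1$, and let $P(K)$ be the perimeter of its convex hull. It has been conjectured that
\begin{equation}\label{conj}
P(K)\le \alpha:=3^{3/2}2^{2/3}=8.248\dots,
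\end{equation}
which is the value for the symmetric three-pointed star. We prove that this star is a local maximum among all continua, and we find the sharp bound for $P(K)$ when the hull has a rotational symmetry of any order $k\ge3$. Hence (\ref{conj}) holds whenever the hull is sufficiently close to a convex set with such a symmetry. The general case remains open.
\end{abstract}

\subsection{Introduction}
In 1999 Eremenko and Hayman \cite{EH} bounded the length of the lemniscate $\{|p|=1\}$ of a monic polynomial of degree $n$ by $\alpha_0n$, where $\alpha_0$ is the supremum of $P(K)$ over all continua of capacity $1$. They also recorded the conjecture that $\alpha_0=\alpha$. The lemniscate problem has since been settled. Fryntov and Nazarov \cite{FN} showed that $z^n-1$ is a local maximum and obtained the bound $2n+o(n)$, Tao \cite{Ta} proved that it is the global maximum for large $n$, and Zhang \cite{Zh} did so for all $n$.

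Much less is known about $\alpha_0$. The best general estimate appears still to be Pommerenke's $\alpha_0<9.173$ of 1959 \cite{Po}. For convex $K$ the sharp bound is $8$ (P\'olya and Schiffer \cite{PS}, Pommerenke \cite{Po}). In 1979 Mocanu and Ripeanu \cite{MR} proved that every {\em triangle} with vertices on $K$ has perimeter at most $\alpha$. What is missing is a reason why additional vertices should not help. They are hard to treat as a perturbation: replacing a tip of the star by a small fork, with any number of prongs, changes both the perimeter and the capacity in the first order.

In this note we give such a reason, in the form of an explicit second variation inequality at a vertex of the hull. Let $L(K)$ be the largest perimeter of a triangle with vertices on $K$, and let $S_k=\{w:\,w^k\in[0,4]\}$ be the $k$-pointed star of capacity $1$. We prove the following for continua $K$ of capacity $1$.

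\medskip\noindent
{\bf (A)} {\em There is $\delta>0$ such that $L(K)>\alpha-\delta$ implies $P(K)\le\alpha$. In particular, $S_3$ is a local maximum of $P$ in the Hausdorff metric.}

\medskip\noindent
{\bf (B)} {\em If the convex hull of $K$ is invariant under a rotation through $2\pi/k$, where $k\ge3$, then
$$
P(K)\le 2k\,4^{1/k}\sin\frac\pi k\,,
$$
with equality only when $K$ is congruent to $S_k$.}

\medskip\noindent
{\bf (C)} {\em There is $\delta>0$ such that {\rm(\ref{conj})} holds whenever the hull of $K$ lies within Hausdorff distance $\delta$ of a convex set that has a rotational symmetry of order at least $3$.}

\medskip
These results fall short of the conjecture. They do not lower Pommerenke's bound for arbitrary $K$, and the constants $\delta$ are not explicit.

The variations we use are those of Schiffer and L\"owner (see \cite{Go}). The use of the Stokes formula was suggested by \cite{FN}, and the inequality it yields is of the Teichm\"uller type. Replacing a counterexample by the solution of a penalized problem is an idea taken from the selection principle of Cicalese and Leonardi \cite{CL}.

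\subsection{Notation}
We add to a continuum $K$ the bounded components of its complement, which changes neither its capacity nor its hull. The complement is then a domain $\Omega$. We write $g$ for its Green function with pole at $\infty$, extended by $0$ to $K$, and $\mu$ for the equilibrium measure. Thus $2\dd g(w)=\int d\mu(z)/(w-z)$ in $\Omega$.

The support function of a compact set $E$ is $h_E(\theta)=\max_{w\in E}\Re(e^{-i\theta}w)$, so that $P(E)=\int_0^{2\pi}h_E\,d\theta$. The symbol $\|\cdot\|$ denotes the uniform norm, and $c,C$ are positive absolute constants.

We use two classical facts (see \cite{Go}, \cite{Ku}). First, continua of capacity $1$ have diameter at most $4$ and form a compact family modulo translations; capacities and Green functions of continua are continuous in the Hausdorff metric. Second, among the continua containing a given finite set there is exactly one of least capacity. This {\em minimal continuum} is a finite union of analytic arcs and lies in the convex hull of the set. For the vertices $a_1,a_2,a_3$ of a triangle $\Delta$ it consists of three arcs joining a point $b$ to the $a_j$, and
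\begin{equation}\label{QD}
(2\dd g)^2=Q_\Delta(w):=\frac{w-b}{(w-a_1)(w-a_2)(w-a_3)}\,.
\end{equation}

\subsection{The first and the second variation}
A {\em configuration} is a pair $(K,E)$, where $K$ is a continuum of capacity $1$ and $E\subset K$ is finite. Let $k\ge1$ and $\eps=e^{2\pi i/k}$. The configuration is {\em $k$-symmetric} if $\eps K=K$ and $\eps E=E$. When $k=1$ we translate $K$ so that $0\in K$. In all cases $|w|\le4$ on $K$.

Suppose that $\conv E$ is a nondegenerate polygon and that $E$ consists of its vertices $w_j$, numbered counterclockwise. Put $h=h_E$. Let $m$ be a positive measure on the circle of directions, of finite mass $|m|$ and invariant under the shift by $2\pi/k$, with $\Lambda:=\int h\,dm>0$. We call a $k$-symmetric configuration {\em $(m,A)$-extremal} if
\begin{equation}\label{ext}
\int(h_{E'}-h)\,dm\le A\,\|h_{E'}-h\|^2
\end{equation}
for all $k$-symmetric configurations $(K',E')$ such that $\#E'\le\#E$ and $\|h_{E'}-h\|$ is small enough.

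Let $w(\theta)$ be a vertex with $\Re(e^{-i\theta}w(\theta))=h(\theta)$, chosen symmetrically when there are two. Put
$$
c_j=\int_{\{w(\theta)=w_j\}}e^{-i\theta}\,dm(\theta),\qquad\text{so that}\qquad \Lambda=\Re\sum_jc_jw_j\,.
$$
If $m=d\theta$ and $t_j$ is the unit vector along $w_{j+1}-w_j$, then $c_j=\bar t_{j-1}-\bar t_j$.

\begin{lemma}\label{first}
For an $(m,A)$-extremal configuration,
$$
\Lambda\,(2\dd g)^2=\sum_j\frac{c_j}{w-w_j}\qquad\text{in }\Omega\,.
$$
\end{lemma}

\begin{proof}
Fix $\zeta\in\Omega$ and $\lambda\in\mathbb C$, and let $v(w)=\lambda\sum_{l=1}^k\eps^l/(\eps^{-l}w-\zeta)$. The function $D(z,w)=(v(z)-v(w))/(z-w)$ is continuous on $K\times K$. For small $s>0$ the map $w+sv(w)$ preserves the symmetry and adds $\log|1+sD|$ to the logarithmic kernel. The equilibrium measure is the unique maximizer of the energy, so the image of $K$ has capacity $1+s\Re\iint D\,d\mu\,d\mu+o(s)$. After rescaling, (\ref{ext}) gives
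$$
\Re\sum_jc_jv(w_j)\le\Lambda\Re\iint D\,d\mu\,d\mu\,.
$$
Since $\lambda$ is arbitrary, the two complex numbers are equal. The $k$ terms of $v$ contribute equally to each side, whence $\sum_jc_j/(w_j-\zeta)=-\Lambda\bigl(\int d\mu(z)/(z-\zeta)\bigr)^2$.
\end{proof}

Now fix a vertex $w_1$ with $c_1\ne0$ whose neighbours are not of the form $\eps^lw_1$. Let the two sides at $w_1$ have lengths $\ell_\pm$ and outer normals $e^{i\theta_\pm}$. Let $m_\pm\ge0$ be numbers such that $dm\ge(m_\pm-o(1))\,d\theta$ near $\theta_\pm$. Put
$$
\mathbf e=\frac{\bar c_1}{|c_1|}\,,\qquad q=\sum_{j\ne1}\frac{c_j}{w_1-w_j}=\int_{\{w(\theta)\ne w_1\}}\frac{e^{-i\theta}\,dm(\theta)}{w_1-w(\theta)}\,.
$$

\begin{lemma}\label{second}
For an $(m,A)$-extremal configuration,
$$
\frac32\sum_\pm\frac{m_\pm}{\ell_\pm}\bigl(\Re(e^{-i\theta_\pm}\mathbf e)\bigr)^2\le\Re(\mathbf e^2q)+\frac{k(3-k)|c_1|^2}{2\Lambda}+3A\Bigl(1+\frac{4|m|}\Lambda\Bigr)^2.
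$$
\end{lemma}

\begin{proof}
The point $w_1$ lies on $\dd\Omega$. Otherwise we could move it in the direction $\mathbf e$, together with its rotations, without changing $K$, and violate (\ref{ext}).

Let $x$ be the integral from $w_1$ of the square root of $\Lambda^{-1}\sum c_j/(w-w_j)$. With $W=w-w_1$,
\begin{equation}\label{xx}
x^2=\frac{4c_1}\Lambda\,W\Bigl(1+\frac{q}{3c_1}W+O(W^2)\Bigr),
\end{equation}
so $x^2$ is a conformal coordinate in a small disk $|x|<\rho$. By Lemma \ref{first}, near any point of $\Omega$ close to $w_1$ we have $g=\Re x+\gamma$ for one choice of the sign of $x$ and a small constant $\gamma$. Since $\Omega=\{g>0\}$, this identity extends to the whole convex set $\{|x|<\rho,\ \Re x+\gamma>0\}$. As $g(w_1)=0$, we have $\gamma\le0$. Any two of these sets meet, so $\gamma$ does not depend on the point. Letting the point tend to $w_1$, we get $\gamma=0$.

Thus the conformal map of $\Omega$ onto $\{|z|>1\}$ is a unimodular multiple of $e^x$ near $w_1$. Add to $K$ the arc $0\le x\le t$ and its rotations. They correspond to $k$ equally spaced radial slits of outer radius $e^t$, so the new continuum has capacity $\cosh^{2/k}(kt/2)$. If $t^2=4|c_1|y/\Lambda$, this capacity is
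$$
\kappa_y=1+\frac{k|c_1|}\Lambda\,y+\frac{k^2(3-k)|c_1|^2}{6\Lambda^2}\,y^2+O(y^3)\,.
$$
By (\ref{xx}), the arc ends at $w_1+y\mathbf e-\frac{q}{3c_1}\mathbf e^2y^2+O(y^3)$. Replace $w_1$ and its rotations by the endpoints of the new arcs, and call the resulting set $E_y$.

Keeping the old choice of the vertex for every $\theta$ gives a lower bound for $h_{E_y}$. Near $\theta_\pm$ we may take the better of the two competing vertices instead. This adds $y^2(\Re(e^{-i\theta_\pm}\mathbf e))^2/(2\ell_\pm)+o(y^2)$ to the integral with respect to $d\theta$. Hence, if $\Gamma$ is the sum on the left in the lemma,
$$
\int h_{E_y}\,dm\ge\Lambda+k|c_1|y+ky^2\Bigl(\frac\Gamma2-\frac{\Re(\mathbf e^2q)}3\Bigr)+o(y^2)\,.
$$
Apply (\ref{ext}) to $E'=E_y/\kappa_y$. Since $k|c_1|\le|m|$, we have $\|h_{E'}-h\|\le(1+4|m|/\Lambda)y+O(y^2)$. The linear terms cancel, and the quadratic terms give the lemma.
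\end{proof}

\subsection{A simple problem: three points}
The next lemma is the theorem of Mocanu and Ripeanu \cite{MR}. We include a short proof because we need the case of equality.

\begin{lemma}\label{three}
If $\capa K=1$, then $L(K)\le\alpha$, with equality only when $K$ is congruent to $S_3$.
\end{lemma}

\begin{proof}
Take a continuum and a triangle $\Delta$ for which the perimeter is maximal. The perimeter is at least $\alpha>8$, so $\Delta$ is nondegenerate, and $K$ is its minimal continuum. By Lemma \ref{first} with $m=d\theta$,
$$
Q_\Delta(w)=\frac1{P(\Delta)}\sum_j\frac{|a_{j+1}-a_j|}{(w-a_j)(w-a_{j+1})}\,,
$$
which says that $b$ is the incenter. The integral of $\sqrt{Q_\Delta}\,dw$ along the arc of $K$ from $a_1$ to $b$ is purely imaginary. The arc can be deformed inside $\Delta$ into the segment $[a_1,b]$, so the same holds for this segment.

Place $a_1=0$, $b>0$, $a_2=\rho_2e^{i\beta}$, $a_3=\rho_3e^{-i\beta}$. For $0<w<b$ the imaginary part of $(a_2-w)(a_3-w)$ equals $w(\rho_3-\rho_2)\sin\beta$. If $\rho_2\ne\rho_3$, then $Q_\Delta$ is never real on the segment, so $\Re\sqrt{Q_\Delta}$ keeps its sign, a contradiction. The same applies at the other vertices. Thus $\Delta$ is equilateral, and (\ref{QD}) shows that $K$ is the star.
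\end{proof}

For a configuration we now put $d=\alpha-L(E)\ge0$, and we let $\Delta=a_1a_2a_3$ be a triangle of largest perimeter with vertices in $E$. By compactness, as $d\to0$ both $K$ and the minimal continuum $K_\Delta$ of $\Delta$ approach a copy of $S_3$, and the $a_j$ approach its tips.

\subsection{The Stokes formula}
We need to know that this convergence is linear in $d$ outside $\Delta$.

\begin{lemma}\label{linear}
If $d$ is small, then every point of $K$ that is not interior to $\Delta$ lies within distance $Cd$ of one of the $a_j$.
\end{lemma}

\begin{proof}
For any continuum put $V=g/\dd g$ in $\Omega$ and $V=0$ on $K$. If $f$ maps $\{|z|>1\}$ conformally onto $\Omega$, then
$$
V=2zf'(z)\log|z|,\qquad \dd V=1+2\log|z|\Bigl(1+\frac{zf''}{f'}\Bigr),\qquad \db V=\overline{\dd g}/\dd g\,.
$$
By Koebe's distortion theorem, $V$ is locally Lipschitz in the plane. The function $B=\db V$ is unimodular in $\Omega$ and vanishes almost everywhere on $K$. Let $R=\gamma w^{-2}+O(w^{-3})$ be a rational function whose poles are simple and lie in $K$. The Stokes formula gives
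\begin{equation}\label{stokes}
\iint_{|w|<\rho}RB\,dA=\frac1{2i}\int_{|w|=\rho}RV\,dw=2\pi\gamma\log\frac\rho{\capa K}+o(1)\,.
\end{equation}

Let $g_\Delta,V_\Delta,B_\Delta$ correspond to $K_\Delta$. Then $Q_\Delta B_\Delta=|Q_\Delta|$ almost everywhere, and $\capa K_\Delta\ge1-d/\alpha$ by Lemma \ref{three}. Apply (\ref{stokes}) with $R=Q_\Delta$ to both continua and subtract. Since $|B|\le1$, we obtain
\begin{equation}\label{defect}
\frac12\iint|Q_\Delta|\,|B-B_\Delta|^2\,dA\le\Re\iint Q_\Delta(B_\Delta-B)\,dA\le Cd\,.
\end{equation}

Let $\zeta\in K$ be a point not interior to $\Delta$, at distance $s>0$ from the nearest $a_j$. We have $g_\Delta(\zeta)\ge c\sqrt s$. For small $s$ this follows from $g_\Delta=\Re\int_{a_j}\sqrt{Q_\Delta}\,dw$, because the arc of $K_\Delta$ leaves $a_j$ almost along the inner bisector. For other $s$ it follows from the convergence of $g_\Delta$ to the Green function of the star. Also $|Q_\Delta(\zeta)|\le C/s$, so $|V_\Delta(\zeta)|\ge cs$.

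Take $R(w)=1/\bigl((w-\zeta)\prod_j(w-a_j)\bigr)$. Then $\iint RB\,dA=0$ by (\ref{stokes}). For $K_\Delta$ the pole at $\zeta$ contributes, and $\iint RB_\Delta\,dA=-\pi V_\Delta(\zeta)/\prod_j(\zeta-a_j)$. Therefore
$$
\iint|R|\,|B-B_\Delta|\,dA\ge c\,.
$$
The disks $|w-\zeta|<\lambda s$ and $|w-b|<\lambda$ contribute at most $C\lambda$, which is less than $c/2$ for a small absolute $\lambda$. Outside these disks the integral of $|R|^2/|Q_\Delta|$ is at most $C/s$. The Cauchy inequality and (\ref{defect}) give $c/2\le C\sqrt{d/s}$, that is, $s\le Cd$.
\end{proof}

\subsection{The local estimate}
In this section we prove (A). A counterexample need not be close to extremal for $P$, so Lemma \ref{second} cannot be applied to it directly. We first interpolate between $L$ and $P$.

Let $\Pi$ be a partition of the circle of directions into three arcs with midpoints $\nu_j$ and half-lengths $\tau_j\in[\frac\pi4,\frac{5\pi}{12}]$. For $0<t\le1$ put
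$$
dm_{t,\Pi}=\sum_j\frac{\sin\tau_j}{\sin t\tau_j}\,\chi_{\{|\theta-\nu_j|<t\tau_j\}}\,d\theta,\qquad m_{0,\Pi}=\sum_j2\sin\tau_j\,\delta_{\nu_j}\,.
$$
These measures have mass at most $2\pi$ and annihilate $e^{-i\theta}$. Define
$$
P_t(E)=\max_\Pi\int h_E\,dm_{t,\Pi},\qquad x_t=P_t(E)-L(E)\,.
$$
Thus $P_1=P$.

For a support function $h$ we have $h''+h\ge0$, so $(h(\nu_j+\theta)+h(\nu_j-\theta))/\cos\theta$ is nondecreasing on $[0,\tau_j]$. The $j$-th part of $\int h\,dm_{t,\Pi}$ is $\sin\tau_j$ times the mean of this function over $[0,t\tau_j]$ with the weight $\cos\theta$. Hence
\begin{equation}\label{mono}
\int h\,dm_{t,\Pi}\le\int h\,d\theta\,,
\end{equation}
and for $t<1$ equality holds only if $h''+h=0$ inside all three arcs.

Summation by parts shows that $\int h_E\,dm_{0,\Pi}\le L(E)$ for all $E$ and $\Pi$. Let $d$ be small, and let $\Pi_\Delta$ be the partition by the outer normals of $\Delta$. From now on, $\nu_j$ denotes the midpoint of the arc of $\Pi_\Delta$ that corresponds to $a_j$. We have $\int h_\Delta\,dm_{t,\Pi_\Delta}=L(E)$ for all $t$. Taking $t=0$, we see that $u=h_E-h_\Delta\ge0$ vanishes at the $\nu_j$.

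By Lemma \ref{linear}, the vertices of $\conv E$ form three {\em clusters}, within distance $Cd$ of $a_1,a_2,a_3$. So $u\le Cd$, and $u$ is $Cd$-Lipschitz for $|\theta-\nu_j|\le\pi/6$. It follows that the functions
$$
t\mapsto\frac1d\int u\,dm_{t,\Pi_\Delta}\qquad(0\le t\le1)
$$
are equicontinuous and vanish at $t=0$.

Fix $t<1$, and let $\Pi$ attain the maximum in $P_t(E)$. Then $\int h_\Delta\,dm_{t,\Pi}\ge P(\Delta)-Cd$. By the case of equality in (\ref{mono}), the distance between $\Pi$ and $\Pi_\Delta$ tends to $0$ with $d$. Using (\ref{mono}) once more, we get $x_t=\int u\,dm_{t,\Pi_\Delta}+o(d)$. For $t=1$ this holds without the error term. Consequently
$$
\kappa(t)=\limsup_{d\to0+}\frac{x_t}d\,,
$$
where the upper limit is taken over all configurations, is continuous on $(0,1]$ and tends to $0$ as $t\to0$.

\medskip
Suppose that (A) is false. Then there are configurations with $d\to0$ and $P(E)>\alpha$, that is, $x_1>d>0$. Fix a small absolute constant $\eta>0$. If $\kappa(1)\le1+\eta$, put $t=1$. Otherwise choose $t<1$ with $\kappa(t)=1+\eta$. Write $x=x_t$. In both cases there is $d_0>0$ such that
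\begin{equation}\label{xd}
x\le(1+2\eta)d\qquad\text{whenever }d\le d_0,
\end{equation}
and there are configurations $(K_n,E_n)$ with $d_n\to0$ and $\xi_n:=x(E_n)>d_n$.

Let $F_n(x)=x$ for $x\le\xi_n$, and let $F_n'(x)=1-3\eta+3\eta\xi_n/x$ for $x\ge\xi_n$. Let $(K,E)$ maximize $F_n(x)-d$ among the configurations with $\#E\le\#E_n$ and $d\le d_0$. We keep only the vertices of $\conv E$. The maximum is positive, so $x\ge F_n(x)>d>0$. By (\ref{xd}),
$$
d<F_n((1+2\eta)d)\le(1-\eta)d+3\eta\xi_n\Bigl(1+\log^+\frac{2d}{\xi_n}\Bigr).
$$
Hence $d\le C\xi_n\to0$, and the constraint $d\le d_0$ is inactive for large $n$.

Put $p=F_n'(x)\in[1-3\eta,1]$, and let $\Pi$ attain the maximum in $P_t(E)$. Under a small change $h\to h'$ of the support function, $P_t$ and $L$ change by at most $C\|h'-h\|$. Their increments are at least $\int(h'-h)\,dm_{t,\Pi}$ and $\int(h'-h)\,dm_{0,\Pi_\Delta}$, respectively. Moreover $|F_n''|\le C\eta/d$ near $x$. So $(K,E)$ is $(m,A)$-extremal, with $k=1$ and
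$$
m=p\,m_{t,\Pi}+(1-p)\,m_{0,\Pi_\Delta},\qquad A=\frac{C\eta}d\,,\qquad\Lambda\ge8\,.
$$
We choose $w(\nu_j)=a_j$.

\medskip
Next we find a short side. If $t<1$, let the {\em $j$-th cap} be the open arc carrying $m_{t,\Pi}$ that contains $\nu_j$. If $t=1$, let it be the arc $|\theta-\nu_j|<\frac\pi3+\eta$. For large $n$, in both cases:
\begin{itemize}
\item the $j$-th cap lies in the arc $|\theta-\nu_j|\le\frac\pi3+\eta$;
\item on it, $m$ has a constant density $m_0\ge\frac12$ and an atom of mass at most $6\eta$ at $\nu_j$;
\item for $m$-almost all $\theta$ outside it, $w(\theta)$ is not in the $j$-th cluster.
\end{itemize}
We claim that for some $j$, a side of $\conv E$ ending at $a_j$ has length at most $Cd$ and has its normal in the $j$-th cap.

Let $t<1$. If no side at any $a_j$ had its normal in the $j$-th cap, then $u$ would vanish on the caps, and (\ref{mono}) would give $x\le0$. So such a side exists. Its other end is in the same cluster, because the caps stay away from the normals of $\Delta$.

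Let $t=1$. Since $x>0$, some cluster contains a vertex other than $a_j$. The boundary arc joining that vertex to $a_j$ has length at most $Cd$, and its side at $a_j$ will do. This proves the claim.

\medskip
We apply Lemma \ref{second} at $w_1=a_j$. Rotate the plane so that $\nu_j=0$, and let the cap be $(-T_-,T_+)$. Up to endpoints, the directions in the cap with $w(\theta)=a_j$ form an interval $[-\phi_-,\phi_+]$ containing $0$. Put $\phi=\phi_++\phi_->0$.

Call the sign $\pm$ {\em active} if $\phi_\pm<T_\pm$. We take $m_\pm=m_0$ for an active sign and $m_\pm=0$ otherwise. Let $\sigma$ be the sum of $1/\ell_\pm$ over the active signs. By the claim, $\sigma\ge c/d$.

Let $\psi=(\phi_+-\phi_-)/2$. The density contributes $2m_0\sin\frac\phi2\,e^{-i\psi}$ to $c_1$. The component of the atom orthogonal to this vector is at most $6\eta\sin\frac\phi2$. Hence $\mathbf e=e^{i\psi}+O(\eta)$.

The directions outside the cap contribute $O(1)$ to $q$. For $\phi_+<\theta<T_+$ put $\theta'=\theta-\psi$ and write $w(\theta)-a_j=ire^{i(\psi+\omega)}$. By convexity, $\frac\phi2\le\omega\le\theta'$ and $r\ge\ell_+$. Since $w(\theta)$ is the support point, $r\sin(\theta'-\omega)\ge\ell_+\sin(\theta'-\frac\phi2)$. Therefore
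$$
\Re\frac{e^{2i\psi}e^{-i\theta}}{a_j-w(\theta)}=\frac{\sin(\theta'+\omega)}r=\frac{\sin^2\theta'-\sin^2\omega}{r\sin(\theta'-\omega)}\le\frac{\sin^2\theta'-\sin^2\frac\phi2}{\ell_+\sin(\theta'-\frac\phi2)}=\frac{\sin(\theta+\phi_-)}{\ell_+}\,.
$$
The integral of the right hand side over $(\phi_+,T_+)$ is $(\cos\phi-\cos(T_++\phi_-))/\ell_+$. The other sign is treated in the same way. After division by $m_0$, Lemma \ref{second} gives
$$
\sum_{\text{active}}\frac1{\ell_\pm}\Bigl[\frac32\cos^2\frac\phi2-\cos\phi+\cos(T_\pm+\phi_\mp)\Bigr]\le C\eta\sigma+O(1)\qquad(n\to\infty).
$$
We have $\frac32\cos^2\frac\phi2-\cos\phi=\frac34-\frac14\cos\phi$ and $\phi_\mp\le\phi$, while $T_\pm,\phi_\mp\le\frac\pi3+\eta$. So each bracket is at least
$$
\frac34+\frac14\cos\phi_\mp-\frac{\sqrt3}2\sin\phi_\mp-\eta\ge\frac18-3\eta\,.
$$
Since $\sigma\to\infty$, this is a contradiction when $\eta$ is small enough. Statement (A) is proved.

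\subsection{An inequality for symmetric polygons}
Consider a convex polygon with a vertex $v=w_1$. Let $\phi$ be the exterior angle at $v$, and put $\sigma=1/\ell_++1/\ell_-$. Let $J$ be the value of $\Re(\mathbf e^2q)$ for $m=d\theta$. In this case $\mathbf e$ is the outer bisector.

\begin{lemma}\label{polygon}
Suppose that the polygon is invariant under multiplication by $\eps=e^{2\pi i/k}$, where $k\ge3$, and has more than $k$ vertices. Let $v$ be a vertex of largest modulus $\rho$. Then $\sigma\ge2k/(\pi\rho)$, all other vertices are at distance at least $1/\sigma$ from $v$, and
$$
\frac32\,\sigma\cos^2\frac\phi2-J\ge\frac\sigma{30}\,.
$$
\end{lemma}

\begin{proof}
Let $\beta=(\pi-\phi)/2$. Parametrize the part $\Gamma$ of the boundary that remains after deleting the two sides at $v$ by the angle $\psi\in[-\beta,\beta]$ between $\zeta-v$ and the inner bisector. We let $\psi$ decrease as $\zeta$ moves counterclockwise. Let $p$ be the distance from $v$ to the line of the side containing $\zeta$. Summing by parts in $q=\sum_{j\ne1}(\bar t_{j-1}-\bar t_j)/(v-w_j)$, we get
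$$
J=\sigma\cos\phi+I,\qquad I=\Re\int_\Gamma\frac{\mathbf e^2\,|d\zeta|}{(\zeta-v)^2}=\int_{-\beta}^\beta\frac{\cos2\psi}p\,d\psi\,.
$$
So we have to show that
\begin{equation}\label{goal}
I\le\Bigl(\frac12+\frac12\sin^2\frac\phi2-\frac1{30}\Bigr)\sigma\,.
\end{equation}

Put $v_l=\eps^lv$. The boundary arc from $v$ to $v_1$ lies in a circular segment, so its length is at most $2\pi\rho/k$. Its first and last sides are distinct and have lengths $\ell_+$ and $\ell_-$. Hence $\sigma\ge4/(\ell_++\ell_-)\ge2k/(\pi\rho)$. Let $a$ and $b$ be the angles between this arc and its chord at $v$ and at $v_1$. Then
$$
0<a,b\le\frac\pi k\,,\qquad\phi=\frac{2\pi}k-a-b\,,
$$
and $v_l$ is seen from $v$ at the angle $\psi=\beta-a-(l-1)\pi/k$.

Let $j=1$ if $k=3$, and $j=\lfloor k/2\rfloor-1$ if $k\ge4$. The points $v_j$ and $v_{-j}$ cut $\Gamma$ into a first, a middle and a last part. Let $\nu$ be the angle from the direction of $v$ to the outer normal at $\zeta$.

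On the middle part, $2\pi j/k\le\nu\le2\pi-2\pi j/k$. The polygon contains $v_{\pm j}$, so there
$$
p\ge H:=2\rho\sin^2\frac{\pi j}k\,.
$$
Note that $H\ge0.69\rho\ge1/\sigma$.

On the first part, $0\le\nu\le2\pi j/k\le\pi-\pi/k$. We claim that $\zeta-v$ has a nonnegative component along the tangent there. For $\nu\le\pi/2$ this is obvious. For larger $\nu$, the tangential component of $-v$ is $\rho\sin\nu\ge\rho\sin\frac\pi k$. That of $\zeta$ is at most $\rho\sin\frac\pi k$ in absolute value, since $|\zeta|\le\rho$ and its normal component is at least $\rho\cos\frac\pi k$. This proves the claim.

Consequently both $|\zeta-v|$ and $p$ are nondecreasing along the first part. The last part is similar, with $a$ and $b$ interchanged. This gives the assertion about distances. It also shows that on the first part, $1/p$ is a positive combination of characteristic functions of intervals $[\psi_0,\beta]$. For these,
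\begin{equation}\label{tail}
\int_{\psi_0}^\beta\cos2\psi\,d\psi=\sin(\beta-\psi_0)\cos(\beta+\psi_0)\,.
\end{equation}

Let $k\ge4$. On the first part $\beta+\psi_0\ge\pi-(j+1)\pi/k+b\ge\pi/2$. So the first and last parts contribute nonpositive amounts to $I$, and $I\le1/H$. We have $H=\rho$ for $k=4$, $H\ge0.69\rho$ for $k=5$, and $H\ge\rho$ for $k\ge6$. In all cases $I\le0.46\,\sigma$, which implies (\ref{goal}).

Let $k=3$, and put $\ell=|v_1-v|=\sqrt3\rho$. The middle part subtends the angle $\pi/3$, so it contributes at most $\sin\frac\pi3/H=1/\ell$. On the first part put $s=\psi-(\beta-a)\in[0,a]$. If $s_0$ corresponds to $\psi_0$, and $y=(a-s_0)/2$, $z=b+s_0$, then (\ref{tail}) equals $\sin2y\,\cos(\frac\pi3+z)$.

If $\phi\le\pi/6$, then $a,b\ge\pi/6$, and this expression is nonpositive. So $I\le1/\ell\le0.31\,\sigma$, and (\ref{goal}) holds.

Now let $\phi>\pi/6$. The angle $\chi$ between $\zeta-v$ and the tangent is at most $s+b$, and $|d(1/|\zeta-v|)|=\cos\chi\,ds/p$. Therefore
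$$
\frac1{\ell_+}-\frac1\ell\ge\int_0^a\frac{\cos(s+b)}p\,ds\,.
$$
Since $0\le y\le\pi/6$ and $0\le z\le2\pi/3$, we have
$$
\int_{s_0}^a\Bigl[\cos2\psi-\frac12\cos(s+b)\Bigr]ds=\sin y\,\sin z\,(\sin y-\sqrt3\cos y)\le0\,.
$$
So the first part contributes at most $\frac12(1/\ell_+-1/\ell)$ to $I$. Likewise the last part contributes at most $\frac12(1/\ell_--1/\ell)$. Thus $I\le\sigma/2$, and (\ref{goal}) follows because $\frac12\sin^2\frac\pi{12}>\frac1{30}$.
\end{proof}

\subsection{The sharp estimate for symmetric hulls}
Fix $k\ge3$. Let $K^*$ be any continuum that maximizes $P$ among the $k$-symmetric continua of capacity $1$, and let $h^*$ be its support function. Comparison with the disk gives $P(K^*)\ge2\pi$.

Put $\eta=10^{-5}$. Let $(K,E)$ maximize
$$
P(E)-\eta\int(h_E-h^*)^2\,d\theta
$$
among the $k$-symmetric configurations with at most $N$ points. As $N\to\infty$, the maximum tends to $P(K^*)$, while $P(E)\le P(K^*)$. Hence $h_E\to h^*$ in $L^2$, and so uniformly. Expanding the square, we see that $(K,E)$ is $(m,A)$-extremal with
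$$
dm=\bigl(1-2\eta(h_E-h^*)\bigr)\,d\theta=(1+o(1))\,d\theta,\qquad A=2\pi\eta\,.
$$

Suppose that $\conv E$ has more than $k$ vertices. Then neighbouring vertices are not rotations of each other, and we can apply Lemma \ref{second} at a vertex of largest modulus. The vector $\mathbf e$ differs from the outer bisector by $o(1)$. By the bound for distances in Lemma \ref{polygon}, $\Re(\mathbf e^2q)=J+o(\sigma)$. Since $k(3-k)\le0$ and $|m|/\Lambda\le1+o(1)$, the two lemmas give
$$
\frac\sigma{30}\le o(\sigma)+500\eta\,.
$$
This is impossible for large $N$, because $\sigma\ge3/(2\pi)$. Thus $\conv E$ is a regular $k$-gon for large $N$, and so is its limit $\conv K^*$.

Let $a$ be a vertex of this $k$-gon. Lemma \ref{first}, applied to $K^*$ with $m=d\theta$, gives
$$
(2\dd g)^2=\frac{w^{k-2}}{w^k-a^k}\,.
$$
The Green function of the star with the same tips satisfies the same equation. Both functions vanish at $a$, so they agree outside the $k$-gon. The two exterior conformal maps therefore coincide, and $K^*$ is congruent to $S_k$. This proves (B) for $k$-symmetric continua.

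Now suppose that only the hull of $K$ is symmetric. Its extreme points belong to $K$. Choose finite symmetric sets $E_n$ of extreme points whose hulls converge to $\conv K$. By uniqueness, the minimal continua $K_n$ of the $E_n$ are symmetric, and $\capa K_n\le1$. The inequality in (B) follows on letting $n\to\infty$. If equality holds, a limit of the $K_n$ is a symmetric extremal continuum with the same hull as $K$, so it is a star. This star is the minimal continuum for its tips. Since $K$ contains the tips and has the same capacity, $K$ is the star. Statement (B) is proved.

The constant in (B) equals $\alpha$ for $k=3$ and is at most $8$ for $k\ge4$. Suppose that (C) fails. Then continua with $P>\alpha$ converge to a continuum with $P\ge\alpha$ whose hull has a rotational symmetry of order at least $3$. By (B), the limit is congruent to $S_3$. Hence $L\to\alpha$ along the sequence, which contradicts (A). This proves (C).

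Finally, the restriction $k\ge3$ in (B) is necessary. The continuum $\{w:\,w^2+4^{1/3}\in S_3\}$ is centrally symmetric and has capacity $1$. Its four tips span a rectangle of perimeter $\sqrt{8\alpha}=8.123\dots$, which exceeds the value $8$ for the segment. This example lies within two percent of the conjectured maximum, so a proof of (\ref{conj}) for elongated hulls will have little room for error.

\end{document}
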